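\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{a4wide}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Spinc}{\operatorname{Spin}^{\operatorname{c}}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\D}{\slashed{D}}

\begin{document}

\title[Hidden $\Sp(1)$-Symmetry via the Spin Lift]{Hidden $\Sp(1)$-Symmetry on HyperK\"ahler Manifolds via the Spin Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

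\begin{abstract}
Leung and Yau found an $\Sp(1)$-symmetry of the twistor family of $\Spinc$-Dirac Laplacians on a hyperK\"ahler manifold with a prequantum bundle. We give a short proof, based on one explicit formula and on the simple connectivity of $\Sp(1)$. It intertwines the Dirac operators themselves and works for every unitary connection. We also settle in which sense the symmetry comes from a single action on all bundle-valued forms: it does so by projection to the $(0,*)$-forms, and it cannot do so by restriction.
\end{abstract}

\maketitle

\section{Introduction}
The complex structures $J_\zeta$ of a hyperK\"ahler manifold $X$ are indexed by the sphere $\mathbb{S}^2$ of imaginary unit quaternions, which $\Sp(1)$ rotates by $\eta \cdot \zeta = \eta\zeta\eta^{-1}$. Given a Hermitian bundle $E$ with a unitary connection, each $J_\zeta$ yields a $\Spinc$-Dirac operator $\D_{J_\zeta}$ on $\Omega_{J_\zeta}^{0,*}(X,E)$. For hyperholomorphic $E$, Verbitsky \cite{Ver1996} showed that the usual action $\rho$ of $\Sp(1)$ on forms intertwines the Laplacians $\D_{J_\zeta}^2$. Leung-Yau (Theorem 1.1 in \cite{LeuYau2023}) treated the prequantum case $\tfrac{\sqrt{-1}}{2\pi}F_E = \omega_J \Id_E$, where $J = J_\mathbf{j}$. There $\rho$ fails to intertwine these Laplacians, and they found a hidden symmetry which does.\par
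The purpose of this paper is a simpler proof of their theorem. We obtain it in the following stronger form.

\begin{theorem}
\label{main}
For any Hermitian vector bundle $E$ with a unitary connection on any hyperK\"ahler manifold $X$, the following hold.
\begin{enumerate}
\item There are parallel, unitary, parity-preserving automorphisms $\chi_\zeta(\eta)$ of $\bigwedge T^*X_\mathbb{C} \otimes E$ such that $\eta \cdot (\zeta, s) = (\eta \cdot \zeta, \chi_\zeta(\eta)s)$ is an $\Sp(1)$-action on $\mathbb{S}^2 \times \Omega^*(X,E)$, and such that
\begin{equation}
\label{diagram}
\begin{tikzcd}
\Omega_{J_\zeta}^{p,*}(X,E) \ar[d, "\chi_\zeta(\eta)"'] \ar[r, "\D_{J_\zeta}"] & \Omega_{J_\zeta}^{p,*}(X,E) \ar[d, "\chi_\zeta(\eta)"]\\
\Omega_{J_{\eta \cdot \zeta}}^{p,*}(X,E) \ar[r, "\D_{J_{\eta \cdot \zeta}}"'] & \Omega_{J_{\eta \cdot \zeta}}^{p,*}(X,E)
\end{tikzcd}
\end{equation}
commutes for every $\eta \in \Sp(1)$, $\zeta \in \mathbb{S}^2$ and $p \geq 0$. Hence it also commutes with $\D^2$ in place of $\D$.
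\item For $p = 0$, all the vertical arrows are induced by one linear action
\begin{equation*}
\chi: \Sp(1) \times \Omega^*(X,E) \to \Omega^*(X,E).
\end{equation*}
Namely, there are projections $\pi_\zeta$ of $\Omega^*(X,E)$ onto $\Omega_{J_\zeta}^{0,*}(X,E)$ with $\chi_\zeta(\eta) \circ \pi_\zeta = \pi_{\eta \cdot \zeta} \circ \chi(\eta)$.
\end{enumerate}
\end{theorem}

The theorem of Leung-Yau is the case of prequantum $E$, $p = 0$ and the operators $\D^2$. Its wording needs one clarification. It speaks of an action on $\Omega^*(X,E)$, whereas the map constructed in its proof depends on $\zeta$ as well as on $\eta$. That construction is an action on the family, as in part (1), and this is what the applications in \cite{LeuYau2023} use. Part (2) supplies an action on $\Omega^*(X,E)$ itself, with the $(0,*)$-forms regarded as quotients. The most literal reading, in which the vertical arrows are \emph{restrictions} of one action to subspaces, is false: see Proposition \ref{obstruction}.\par
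As in \cite{LeuYau2023}, the symmetry spreads the vanishing theorem for $J$ over the whole twistor sphere.

\begin{corollary}
\label{vanishing}
If $X$ is compact and $\tfrac{\sqrt{-1}}{2\pi}F_E = \omega_J \Id_E$, then each $\D_{J_\zeta}$ is injective on $\Omega_{J_\zeta}^{0,\operatorname{odd}}(X,E)$.
\end{corollary}

\subsection{The idea of the proof}
\quad\par
A Dirac operator is made of a connection and a Clifford action $c_\zeta$. The map $\rho(\eta)$ preserves the connection, and it turns $c_\zeta(\alpha)$ into $c_{\eta \cdot \zeta}(\rho(\eta)\alpha)$. Its only defect is thus that it rotates the covector $\alpha$. But a rotation is conjugation by an element $\tilde\eta$ of the spin group, so it can be undone inside the Clifford algebra. We therefore take
\begin{equation}
\label{formula}
\chi_\zeta(\eta) := \rho(\eta) \circ c_\zeta(\tilde\eta^{-1}).
\end{equation}
The diagram and the group law then take one line of computation each. The action $\chi$ of part (2) is right Clifford multiplication by $\tilde\eta^{-1}$.

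\subsection{Relation to earlier work}
\quad\par
The only earlier proof known to us is the one in \cite{LeuYau2023}. It uses Verbitsky's $\Sp(4,\mathbb{C})$-action, the Lefschetz triple of an anti-holomorphic symplectic form, the invariance of $\nabla^*\nabla$, Ricci-flatness and the Lichnerowicz formula. It also passes through an auxiliary family of Laplacians, by choosing for each $\zeta$ a rotation which takes $\zeta$ to $\mathbf{j}$. Our proof of Theorem \ref{main} needs none of these steps and involves no curvature.\par
The two factors of (\ref{formula}) are not new. Both occur in Section 2 of \cite{LeuYau2023}, and the identity (\ref{natural}) below is Proposition 2.6 there. Theorem 3.10 of that paper uses a product of the same kind to intertwine the single pair $\D_J$, $\D_{-J}$ for any connection, with a proof by the Hodge star operator and K\"ahler identities. The $\Sp(1)$-action on spinors was used to conjugate Dirac-type operators by Gerasimov-Kotov \cite{GerKot2000} and Cot\u{a}escu-Visinescu \cite{CotVis2003}.\par
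Behind our argument lies the classical description of spinors on a K\"ahler manifold as $(0,*)$-forms with values in a square root of the canonical bundle \cite{Hit1974}. By that description, the operators $\D_{J_\zeta}$ on $(0,*)$-forms are models of one Riemannian Dirac operator; see Proposition 7 in \cite{GerKot2000}, stated for hyperholomorphic bundles, and Section 10.3 in \cite{Ver2002}. We do not invoke it. Our contribution is that (\ref{formula}) passes between the models directly, needs no choices and obeys the group law. The use of left and right multiplication on the Clifford bundle, as in part (2), is also classical \cite{LawMic1989, Mic1980}.\par
\quad\par
Section \ref{prelim} defines the ingredients of (\ref{formula}). Section \ref{dirac} proves Theorem \ref{main} and Corollary \ref{vanishing}, and then shows that projection cannot be replaced by restriction.

\section{Clifford Algebra on a HyperK\"ahler Manifold}
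\label{prelim}
Let $g$ be the metric of $X$, extended complex bilinearly, and let $4n = \dim_\mathbb{R} X > 0$. The hyperK\"ahler structure is an algebra homomorphism $q \mapsto J_q$ from $\mathbb{H}$ to the parallel endomorphisms of $TX$, under which unit quaternions act isometrically. Put $W = \bigwedge T^*X_\mathbb{C} \otimes E$, with the connection $\nabla$ given by the Levi-Civita connection and the connection of $E$. We write $W_\zeta^{p,q}$ for its part of type $(p,q)$ with respect to $J_\zeta$.

\subsection{The Clifford actions of the twistor family}
\quad\par
Let $\Cl(X)$ be the bundle of algebras generated by $T^*X_\mathbb{C}$ subject to $\alpha^2 = -g(\alpha,\alpha)$. For $\zeta \in \mathbb{S}^2$, split a covector into its $J_\zeta$-types, $\alpha = \alpha^{1,0} + \alpha^{0,1}$, and let it act on $W$ by
\begin{equation}
\label{clifford}
c_\zeta(\alpha)s = \sqrt{2}\left( \alpha^{0,1} \wedge s - (\alpha^{1,0})^\sharp \lrcorner\, s \right).
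\end{equation}
Since $c_\zeta(\alpha)^2 = -2g(\alpha^{1,0},\alpha^{0,1}) = -g(\alpha,\alpha)$, this extends to an algebra homomorphism $c_\zeta: \Cl(X) \to \operatorname{End}(W)$. It is parallel because $g$ and $J_\zeta$ are. The vector $(\alpha^{1,0})^\sharp$ has type $(0,1)$, so $c_\zeta(\alpha)$ preserves each $W_\zeta^{p,*}$ and reverses the parity of forms. For a real unit covector $\alpha$, the operator $c_\zeta(\alpha)$ is skew-adjoint with square $-1$, hence unitary.

\subsection{The $\Sp(1)$-action on forms and its spin lift}
\quad\par
For $\eta \in \Sp(1)$ and a covector $\alpha$, put $\rho(\eta)\alpha = \alpha \circ J_\eta^{-1}$. Extend $\rho(\eta)$ to $W$, multiplicatively on forms and by the identity on $E$. This is an action by parallel, unitary, degree-preserving maps. As $J_{\eta \cdot \zeta} = J_\eta J_\zeta J_\eta^{-1}$, it sends $W_\zeta^{p,q}$ onto $W_{\eta \cdot \zeta}^{p,q}$, and it sends the $J_\zeta$-types of $\alpha$ to the $J_{\eta \cdot \zeta}$-types of $\rho(\eta)\alpha$. An isometry respects both the wedge product and the metric contraction in (\ref{clifford}), so
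\begin{equation}
\label{natural}
\rho(\eta)\, c_\zeta(\alpha) = c_{\eta \cdot \zeta}(\rho(\eta)\alpha)\, \rho(\eta).
\end{equation}\par
We need one textbook fact (Chapter I, \S 2 in \cite{LawMic1989}). For a Euclidean space $V$, the products of an even number of unit vectors form a group $\Spin(V)$ in the Clifford algebra, and $u \mapsto (v \mapsto uvu^{-1})$ is a two-sheeted covering homomorphism $\Spin(V) \to \SO(V)$.

\begin{lemma}
\label{lift}
There are parallel sections $\tilde\eta$ of $\Cl(X)$, for $\eta \in \Sp(1)$, such that at each point $x$ the map $\eta \mapsto \tilde\eta_x$ is a homomorphism into $\Spin(T_x^*X)$, and
\begin{equation}
\label{inner}
\tilde\eta\, \alpha\, \tilde\eta^{-1} = \rho(\eta)\alpha \quad \text{for all } \alpha \in T^*X_\mathbb{C}.
\end{equation}
\end{lemma}
\begin{proof}
The group $\Sp(1) \cong \mathbb{S}^3$ is connected and simply connected. So $\rho: \Sp(1) \to \SO(T_x^*X)$ lifts to a unique continuous homomorphism $\eta \mapsto \tilde\eta_x \in \Spin(T_x^*X)$. Parallel transport along a path from $x$ to $y$ is an isometry commuting with $\rho$, so by uniqueness it carries $\tilde\eta_x$ to $\tilde\eta_y$. Thus $\tilde\eta$ is smooth and parallel.
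\end{proof}

\section{Intertwining the $\Spinc$-Dirac Operators}
\label{dirac}
We use the same operators as Definition 3.2 in \cite{LeuYau2023}.

\begin{definition}
The $\Spinc$-Dirac operator of $J_\zeta$ on $\Omega^*(X,E) = \Gamma(X,W)$ is
\begin{equation}
\label{operator}
\D_{J_\zeta} = \sum_{i=1}^{4n} c_\zeta(e^i)\nabla_{e_i},
\end{equation}
where $(e_i)$ is any local orthonormal frame and $(e^i)$ is the dual coframe.
\end{definition}

\subsection{The proof of Theorem \ref{main}}
\quad\par
Define $\chi_\zeta(\eta) = \rho(\eta)\, c_\zeta(\tilde\eta^{-1})$, as in (\ref{formula}). Everything follows from the next identity.

\begin{lemma}
\label{key}
For every $a \in \Cl(X)$, we have $\chi_\zeta(\eta)\, c_\zeta(a) = c_{\eta \cdot \zeta}(a)\, \chi_\zeta(\eta)$.
\end{lemma}
\begin{proof}
Covectors generate $\Cl(X)$, so we may take $a$ to be a covector $\alpha$. By (\ref{inner}) and then (\ref{natural}),
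\begin{equation*}
\rho(\eta)\, c_\zeta(\tilde\eta^{-1}\alpha) = \rho(\eta)\, c_\zeta(\rho(\eta)^{-1}\alpha)\, c_\zeta(\tilde\eta^{-1}) = c_{\eta \cdot \zeta}(\alpha)\, \rho(\eta)\, c_\zeta(\tilde\eta^{-1}). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The section $\tilde\eta^{-1}$ is parallel, and at each point it is a product of an even number of real unit covectors. So $c_\zeta(\tilde\eta^{-1})$ is parallel and unitary, and it preserves parity and each $W_\zeta^{p,*}$. Hence $\chi_\zeta(\eta)$ is parallel, unitary and parity-preserving, and it maps $W_\zeta^{p,*}$ onto $W_{\eta \cdot \zeta}^{p,*}$. Being parallel, it commutes with $\nabla_{e_i}$, and Lemma \ref{key} gives the diagram (\ref{diagram}):
\begin{equation*}
\chi_\zeta(\eta)\, \D_{J_\zeta} = \sum_i c_{\eta \cdot \zeta}(e^i)\, \chi_\zeta(\eta)\, \nabla_{e_i} = \D_{J_{\eta \cdot \zeta}}\, \chi_\zeta(\eta).
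\end{equation*}
Clearly $\chi_\zeta(1) = \Id$. For $\mu \in \Sp(1)$, Lemma \ref{key} with $a = \tilde\mu^{-1}$ gives the group law:
\begin{equation*}
\chi_{\eta \cdot \zeta}(\mu)\, \chi_\zeta(\eta) = \rho(\mu)\, \chi_\zeta(\eta)\, c_\zeta(\tilde\mu^{-1}) = \rho(\mu\eta)\, c_\zeta(\tilde\eta^{-1}\tilde\mu^{-1}) = \chi_\zeta(\mu\eta).
\end{equation*}\par
(2) Identify $W$ with $\Cl(X) \otimes E$ by sending $\alpha_1 \wedge \cdots \wedge \alpha_k$ to $2^{-k/2}\frac{1}{k!}\sum_\sigma \operatorname{sgn}(\sigma)\, \alpha_{\sigma(1)} \cdots \alpha_{\sigma(k)}$. For $a \in \Cl(X)$ and $v \in E$, viewed as a $0$-form, set
\begin{equation*}
\chi(\eta)(a \otimes v) = a\tilde\eta^{-1} \otimes v \quad \text{and} \quad \pi_\zeta(a \otimes v) = c_\zeta(a)v \in W_\zeta^{0,*}.
\end{equation*}
Then $\chi$ is an action, since $\eta \mapsto \tilde\eta$ is a homomorphism. Covectors $\beta$ of type $(0,1)$ anticommute in $\Cl(X)$ and act by $c_\zeta(\beta) = \sqrt{2}\,\beta \wedge$. So $\pi_\zeta$ is the identity on $W_\zeta^{0,*}$, and is therefore a projection onto it. Finally, $\chi_\zeta(\eta)\, c_\zeta(\tilde\eta)v = \rho(\eta)v = v$, so by Lemma \ref{key},
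\begin{equation*}
\chi_\zeta(\eta)\, \pi_\zeta(a \otimes v) = \chi_\zeta(\eta)\, c_\zeta(a\tilde\eta^{-1})\, c_\zeta(\tilde\eta)v = c_{\eta \cdot \zeta}(a\tilde\eta^{-1})v = \pi_{\eta \cdot \zeta}\, \chi(\eta)(a \otimes v). \qedhere
\end{equation*}
\end{proof}

The corollary is now deduced along the lines of \cite{LeuYau2023}.

\begin{proof}[Proof of Corollary \ref{vanishing}]
By Theorem \ref{main} and the transitivity of $\Sp(1)$ on $\mathbb{S}^2$, we may assume $\zeta = \mathbf{j}$. The curvature condition makes $E$ a Nakano positive holomorphic bundle on the compact K\"ahler manifold $(X,J)$. For such a bundle, Nakano's theorem \cite{Nak1955} gives $H^q(X, K_X \otimes E) = 0$ for $q > 0$. The holomorphic symplectic form trivializes $K_X$, so $H^q(X,E) = 0$ for $q > 0$. On $\Omega_J^{0,*}(X,E)$ we have $\D_J = \sqrt{2}(\overline\partial + \overline\partial^*)$ (Section 3.6 in \cite{BerGetVer1992}), so by Hodge theory its kernel lies in degree $0$.
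\end{proof}

\begin{remark}
Compactness is not listed in Corollary 1.2 of \cite{LeuYau2023}, but for smooth forms without a growth condition it cannot be dropped. On $X = \mathbb{C}^2$, let $E$ have a holomorphic frame $v$ with $|v|^2 = e^{-\pi|z|^2}$. Then both $\overline\partial$ and $\overline\partial^*$ annihilate $e^{\pi|z_1|^2} d\overline{z}_1 \otimes v$.
\end{remark}

\subsection{The symmetry is not a restriction of one action}
\quad\par
This subsection plays no part in the proof above. It justifies the way in which Theorem \ref{main} is formulated. The point is that the subspaces $\Omega_{J_\zeta}^{0,*}(X,E)$ overlap in the $0$-forms.

\begin{proposition}
\label{obstruction}
Suppose $E \neq 0$ and $\tfrac{\sqrt{-1}}{2\pi}F_E = \omega_J \Id_E$. Then no linear $\Sp(1)$-action on $\Omega^*(X,E)$ restricts, for all $\eta$ and $\zeta$, to maps $\Omega_{J_\zeta}^{0,*}(X,E) \to \Omega_{J_{\eta \cdot \zeta}}^{0,*}(X,E)$ intertwining $\D_{J_\zeta}^2$ with $\D_{J_{\eta \cdot \zeta}}^2$. If $X$ is compact and $E$ has a nonzero $J$-holomorphic section, then no nonlinear action does so either.
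\end{proposition}

The last hypothesis holds, for example, for the theta line bundle on the flat torus $\mathbb{H}/\mathbb{Z}^4$.

\begin{proof}
Choose an orthonormal frame with $e_{2k} = Je_{2k-1}$, so that $F_E = -2\pi\sqrt{-1}\sum_{k=1}^{2n} e^{2k-1} \wedge e^{2k}$. Let $s \in \Omega^0(X,E)$. The covector $e^{2k-1} \pm \sqrt{-1}e^{2k}$ has type $(1,0)$ for $\pm J$, so it annihilates $s$ under $c_{\pm\mathbf{j}}$. Hence $c_{\pm\mathbf{j}}(e^{2k-1}e^{2k})s = \mp\sqrt{-1}s$. Squaring (\ref{operator}) now gives
\begin{equation}
\label{functions}
\D_{\pm J}^2 s = \nabla^*\nabla s + \sum_{i<l} c_{\pm\mathbf{j}}(e^ie^l)F_E(e_i,e_l)s = \nabla^*\nabla s \mp 4\pi n s.
\end{equation}\par
Suppose that an action as in the statement exists, and let $T$ be the bijection by which $\mathbf{k}$ acts. As $\mathbf{k} \cdot (\pm\mathbf{j}) = \mp\mathbf{j}$, the map $T$ exchanges $\Omega_J^{0,*}(X,E)$ and $\Omega_{-J}^{0,*}(X,E)$. It therefore preserves their intersection $\Omega^0(X,E)$, on which $T\D_{\pm J}^2 = \D_{\mp J}^2T$ holds for both signs. If $T$ is linear, then (\ref{functions}) yields
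\begin{equation*}
8\pi n\, Ts = T(\D_{-J}^2 - \D_J^2)s = (\D_J^2 - \D_{-J}^2)Ts = -8\pi n\, Ts.
\end{equation*}
So $T$ vanishes on $\Omega^0(X,E)$, which contradicts its injectivity.\par
For the last claim, let $s \neq 0$ be a holomorphic section. Then $\D_J^2s = 0$, so $\D_{-J}^2T(s) = T(0) = \D_{-J}^2T(0)$. On a compact manifold, $\D_{-J}^2 = \nabla^*\nabla + 4\pi n$ is injective on $\Omega^0(X,E)$. Thus $T(s) = T(0)$, which is again a contradiction.
\end{proof}

\end{document}
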